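\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Self-similar profiles for uniform shear flow]
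{A short construction of the self-similar profile for uniform shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas of cutoff Maxwell molecules under a uniform shear of small rate $\al$
heats up in a self-similar way. A theorem of Duan and Liu states that the
profile exists, is unique, and agrees with an explicit correction of the
Maxwellian up to $O(\al^2)$, together with its derivatives, in polynomially
weighted $L^\infty$ norms. We give a short and self-contained proof, based on
one iteration in Fourier variables and one moment inequality. Non-negativity of
the profile comes with the construction. The original statement needs one
correction: we show that the profile is never $C^\infty$, so the smallness of
$\al$ must depend on the number $k$ of derivatives. Our condition
$\al\lesssim k^{-1/2}$ is optimal up to a constant factor.
\end{abstract}

\maketitle
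\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Brief background}
A rarefied gas is in \emph{uniform shear flow} (USF) when its bulk velocity is
$(\al x_2,0,0)$, with a constant $\al>0$, and the distribution of velocities
relative to the bulk is the same at every point. Such flows go back to Truesdell
\cite{T} and Galkin \cite{Ga}; see \cite{GS} for the physics. The shear heats
the gas, and for Maxwell molecules the heating is described by a self-similar
solution. This paper revisits the theorem of Duan and Liu
\cite[Theorem 1.1]{DL} on the profile of that solution.

\subsection{Boltzmann equation for USF}
The distribution $F(t,v)$, $v\in\R^3$, solves
\begin{equation}\label{usf}
\pa_tF-\al v_2\pa_{v_1}F=Q(F,F),
\end{equation}
where
\[
Q(f,g)(v)=\int_{\R^3}\int_{\S^2}B_0(\cos\theta)
\,[f(v_*')g(v')-f(v_*)g(v)]\,d\om\,dv_*,
\]
\[
u=v-v_*,\qquad v'=v-(u\cdot\om)\om,\qquad v_*'=v_*+(u\cdot\om)\om,\qquad
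\cos\theta=\frac{u\cdot\om}{|u|}.
\]
As in \cite{DL}, the kernel is measurable, is not zero almost everywhere, and
obeys Grad's cutoff condition
\begin{equation}\label{cutoff}
0\le B_0(z)\le C|z|.
\end{equation}
It determines two positive constants,
\[
\nu_0=2\pi\int_{-1}^1B_0(z)\,dz,\qquad
b_0=3\pi\int_{-1}^1B_0(z)z^2(1-z^2)\,dz .
\]

\subsection{Self-similar formulation}
The ansatz $F=e^{-3\beta t}G(e^{-\beta t}v)$, with the normalization
\begin{equation}\label{cons}
\int_{\R^3}[1,v,|v|^2]\,G\,dv=[1,0,3],
\end{equation}
leads to the steady problem
\begin{equation}\label{steady}
-\beta\na_v\cdot(vG)-\al v_2\pa_{v_1}G=Q(G,G),\qquad
\beta=-\frac{\al}{3}\int_{\R^3}v_1v_2G\,dv .
\end{equation}
The formula for $\beta$ expresses the balance of energy.

\subsection{Main results}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $w_l=(1+|v|^2)^l$.

\begin{theorem}\label{main}
There are $l_0>3$ and $\de>0$, depending only on $B_0$, such that the following
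holds for $l\ge l_0$ and $0<\al\le\al_0(l):=\nu_0/(8l)$.
\begin{itemize}
\item[(i)] The problem \eqref{cons}--\eqref{steady} has a classical solution
$G\ge0$. The number $\beta$ is the only real root of
\begin{equation}\label{cubic}
6\beta(b_0+\beta)^2=b_0\al^2,
\end{equation}
so that $0<\beta<\al^2/(6b_0)$.
\item[(ii)] For every integer $k\ge0$ with $(2k+8)\beta\le\nu_0$, one has
$G\in C^k(\R^3)$ and
\begin{equation}\label{est}
\Big\|w_l\na_v^k\Big[G-\Big(1-\frac{\al}{2b_0}v_1v_2\Big)\mu\Big]\Big\|_{L^\infty}
\le C_{k,l}\,\al^2,
\end{equation}
with $C_{k,l}$ independent of $\al$. The condition on $k$ holds for $k=0,1$, and
whenever $(k+4)\al^2\le3b_0\nu_0$.
\item[(iii)] Every distributional solution $\widetilde G$ of
\eqref{cons}--\eqref{steady}, of any sign, with $|v|^3\widetilde G\in L^1$ and
$\|\widetilde G\|_{L^1}\le1+\de$ is equal to $G$.
\end{itemize}
\end{theorem}

The second result shows that a restriction on $k$ is unavoidable.

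\begin{theorem}\label{sing}
Let $G$ be as in Theorem \ref{main}. If $k$ is even and $(k+3)\beta\ge\nu_0$,
then $\pa_{v_3}^kG$ is not a bounded function in any neighborhood of $v=0$.
Hence $G\notin C^\infty(\R^3)$, and \eqref{est} fails for every
$k\ge\nu_0/\beta-2$.
\end{theorem}

\begin{remark}
We compare these statements with those of \cite{DL}.
\begin{itemize}
\item[(a)] A family of solutions that obeys \eqref{est} for $k=0$, with any
constant independent of $\al$, has finite third moments and $L^1$ norm
$1+O(\al)$. By (iii) it coincides with ours for small $\al$. Thus (iii) contains
the uniqueness asserted in \cite{DL}. It also covers every non-negative solution
with a finite third moment.

\item[(b)] In \cite[Theorem 1.1]{DL} the threshold $\al_0$ depends on $l$ alone,
while $G$ is called smooth and \eqref{est} is asserted for all $k$. The theorem
is still quoted in this form, for instance in \cite[Section 2]{CZ}. By (a) and
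Theorem \ref{sing}, this literal statement is false. The proof in \cite{DL}
absorbs the commutator of $\na_v^k$ with the drift by taking $\al$ small, and
that commutator grows with $k$. The correct statement therefore lets the
threshold depend on the number of derivatives. Theorem \ref{main} proves it in
full: \eqref{est} holds for all $k\le m$ as soon as
\[
\al\le\min\Big\{\frac{\nu_0}{8l},\ \sqrt{\frac{3b_0\nu_0}{m+4}}\Big\}.
\]
The first entry has the order $1/l$ indicated in \cite[Remark 1.1]{DL}. By
Theorem \ref{sing}, the second is optimal up to a constant factor.

\item[(c)] In \cite{DL} the sign of $G$ is deduced from a second theorem, on
stability for the Cauchy problem. We do not need that theorem and do not reprove
it; see Remark \ref{rem.stab} for a comment on its statement.
\end{itemize}
\end{remark}

\subsection{Literature}
James, Nota and Vel\'azquez \cite{JNV} constructed self-similar profiles as
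non-negative measures for small deformations. Bobylev, Nota and Vel\'azquez
\cite{BNV} obtained them by a contraction in Fourier variables, and proved
uniqueness, weak stability, and finiteness of any given moment for small enough
deformation. This is the work closest to our method. Kepka \cite{K} extended it
to non-cutoff kernels, where the angular singularity makes the profile smooth.
These papers do not give \eqref{est}.

To our knowledge, the only available route to \eqref{est} is that of \cite{DL},
which was developed further in \cite{DL2,DLS,CZ}. It combines Caflisch's
decomposition, a weighted $L^\infty$ bound derived from Carleman's
representation, Guo's $L^\infty$--$L^2$ method, a penalization, and a
continuation in a parameter. Concerning Theorem \ref{sing}, Santos and Brey
\cite{SB} found a divergence at zero velocity for the BGK model when the shear
is not small. We have not seen a statement for the Boltzmann equation at small
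shear.

\subsection{Strategy of the proof}
The argument has three parts, and none of them requires inverting the linearized
collision operator.
\begin{itemize}
\item The second moments of $G$ satisfy a closed system, which gives $\beta$ and
the covariance matrix explicitly. The Gaussian $H$ with this covariance contains
the first order term in \eqref{est} and solves the equation up to $O(\al^2)$. It
remains to show that $R=G-H$ is $O(\al^2)$.

\item We iterate the integral form of the equation, starting from $H$. This
scheme and its contraction property follow \cite{BNV}; they rest on Bobylev's
formula \cite{B88} and on a metric introduced in \cite{GTW}. We observe that the
iteration also preserves a bound $|\wh R|\le K\al^2W$, where $W$ vanishes to
third order at the origin and decays at infinity. The gain term improves this
decay by one power at a time, which is an elementary case of its known smoothing
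effect \cite{BD}. This controls the derivatives of $R$, without weights.

\item Povzner's inequality, in the sharp form due to Bobylev \cite{B97},
controls the weights in $L^1$, without derivatives. A local interpolation then
gives \eqref{est}. The idea of combining a Fourier metric with separate bounds
on moments and smoothness comes from Carlen, Gabetta and Toscani \cite{CGT}.
\end{itemize}
The iteration preserves both $G\ge0$ and $\wh G\ge0$. The latter property yields
Theorem \ref{sing}.

\subsection{Organization of the paper}
Section \ref{sec.basic} treats the second moments, the Gaussian approximation,
and the two operators in the iteration. Section \ref{sec.pov} contains the
moment inequality. Theorems \ref{main} and \ref{sing} are proved in Sections
\ref{sec.steady} and \ref{sec.sing}, respectively.

\subsection{Notations}
We write
\[
\wh f(\xi)=\int e^{-i\xi\cdot v}f\,dv,\qquad
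\lag\xi\rag=(1+|\xi|^2)^{1/2},\qquad M_p(f)=\int w_p|f|\,dv,
\]
and denote the Schwartz space by $\CS$. Constants $C$ depend only on $B_0$ and
on their subscripts. Dividing $B_0$, $\al$ and $\beta$ by $\nu_0$, we assume from
now on that $\nu_0=1$. Since $\al\le1/(8l_0)$, any smallness condition on $\al$
that depends only on $B_0$ is met by enlarging $l_0$. The words ``for small
$\al$'' always have this meaning.

\section{Basic estimates}\label{sec.basic}

Put $A=\beta I+\al\,e_1\otimes e_2$, so that the differential equation in
\eqref{steady} reads $Q(G,G)+\na\cdot(AvG)=0$. Let $\CQ$ be the symmetrized gain
term, that is,
\begin{equation}\label{weak}
\int\phi\,\CQ(f,g)\,dv=\frac12\iiint B_0\,[\phi(v')+\phi(v_*')]\,f(v_*)g(v)
\,d\om\,dv_*\,dv .
\end{equation}
Then $Q(f,f)=\CQ(f,f)-f\int f$ and $|\CQ(f,g)|\le\CQ(|f|,|g|)$. Moreover, $\CQ$
maps pairs of probability densities to probability densities.

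We begin with a classical computation; cf.\ \cite{T,JNV}.

\begin{lemma}\label{lem.mom}
Let $\beta\in\R$. Suppose that $M_1(f)<\infty$, $\int f=1$ and $\int vf=0$, and
let $N=\int v\otimes v\,f$. Then
\begin{equation}\label{second}
\int v\otimes v\,[Q(f,f)+\na\cdot(Avf)]\,dv
=-2b_0\Big(N-\frac{\tr N}{3}I\Big)-AN-NA^T,
\end{equation}
where the divergence is integrated by parts. There is exactly one pair
$(\beta,N)$, with $N$ symmetric and $\tr N=3$, for which the right side
vanishes. Denoting it by $(\beta,\Sigma)$, we have \eqref{cubic} and
\begin{equation}\label{Sigma}
\beta=-\frac\al3\Sigma_{12},\qquad
\Sigma=I-\frac{\al}{2b_0}(e_1\otimes e_2+e_2\otimes e_1)+O(\al^2).
\end{equation}
\end{lemma}

\begin{proof}
The matrix
\[
D=v'\otimes v'+v_*'\otimes v_*'-v\otimes v-v_*\otimes v_*
=2(u\cdot\om)^2\om\otimes\om-(u\cdot\om)(u\otimes\om+\om\otimes u)
\]
is symmetric and traceless. Its diagonal entry in the direction of $u$ is
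$-2|u|^2\cos^2\theta\sin^2\theta$. Since $\int B_0D\,d\om$ is invariant under
rotations about $u$, it follows that
\begin{equation}\label{D}
\int_{\S^2}B_0D\,d\om=-2b_0\Big(u\otimes u-\frac{|u|^2}{3}I\Big).
\end{equation}
Integrating against $\frac12f(v)f(v_*)$ gives \eqref{second}.

Let $\ka=b_0+\beta$. If $\tr N=3$, the vanishing of the right side of
\eqref{second} is a triangular system for $N$. It forces $\ka\ne0$, and its
solution is
\[
N_{22}=N_{33}=\frac{b_0}{\ka},\quad N_{13}=N_{23}=0,\quad
N_{12}=-\frac{\al b_0}{2\ka^2},\quad
N_{11}=\frac{b_0}{\ka}+\frac{\al^2b_0}{2\ka^3}.
\]
This matrix has trace $3$ if and only if \eqref{cubic} holds. The left side of
\eqref{cubic} is non-positive for $\beta\le0$ and increasing for $\beta>0$, so
there is exactly one real root. It lies in $(0,\al^2/(6b_0))$, and \eqref{Sigma}
follows.
\end{proof}

From now on $\beta$ is this root. For small $\al$ we have
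$\beta\le\al\le1/30$ and $\Sigma\ge I/2$. Let $H$ be the centered Gaussian
density with covariance $\Sigma$, and define its residual by
\[
\CE=Q(H,H)+\na\cdot(AvH).
\]

\begin{lemma}\label{lem.gauss}
Both $H-(1-\frac{\al}{2b_0}v_1v_2)\mu$ and $\CE$ are $O(\al^2)$ in every seminorm
of $\CS$. The moments of $\CE$ of order at most two vanish.
\end{lemma}

\begin{proof}
A Gaussian depends smoothly, in $\CS$, on its covariance. Thus the first claim
follows from \eqref{Sigma}.

The operator $Q$ commutes with translations, so derivatives act on it by the
Leibniz rule. Also $M_p(Q(f,g))\le2M_p(f)M_p(g)$ for $p\ge0$, because
$w_1(v')\le w_1(v)w_1(v_*)$. The seminorms $M_p(\pa^\gamma f)$ define the
topology of $\CS$, so $Q:\CS\times\CS\to\CS$ is continuous. Now $Q(\mu,\mu)=0$,
and by \eqref{D},
\[
Q(\mu,v_1v_2\mu)+Q(v_1v_2\mu,\mu)=\mu\iint B_0D_{12}\,\mu(v_*)\,d\om\,dv_*
=-2b_0v_1v_2\mu .
\]
Therefore $Q(H,H)=\al v_1v_2\mu+O(\al^2)$, whereas
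$\na\cdot(AvH)=-\al v_1v_2\mu+O(\al^2)$. This proves the claim on $\CE$.

The mass and momentum of $\CE$ vanish because collisions conserve them and $H$
is centered. Its second moments vanish by Lemma \ref{lem.mom}.
\end{proof}

Next we recall Bobylev's formula. For $\xi\ne0$ set $z=\xi\cdot\om/|\xi|$,
$\xi^-=(\xi\cdot\om)\om$ and $\xi^+=\xi-\xi^-$. Then
$\wh{\CQ(f,g)}=\wh\CQ(\wh f,\wh g)$, where
\begin{equation}\label{bob}
\wh\CQ(\varphi,\psi)(\xi)=\frac12\int_{\S^2}B_0(z)\,
[\varphi(\xi^+)\psi(\xi^-)+\varphi(\xi^-)\psi(\xi^+)]\,d\om .
\end{equation}
Indeed, take $\phi=e^{-i\xi\cdot v}$ in \eqref{weak}. The resulting integrals
$\int B_0(\cos\theta)e^{\pm i(u\cdot\om)(\xi\cdot\om)}d\om$ are unchanged when
$\cos\theta$ is replaced by $z$, as one sees by the reflection that exchanges
$u/|u|$ and $\xi/|\xi|$. The integrals in $v$ and $v_*$ then factor.

We shall use the weights
\[
\Phi(\xi)=\Big(1+\frac{|\xi|^2}{12}\Big)^{-3},\qquad W(\xi)=|\xi|^3\Phi(\xi).
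\]
Note that $W\le C\lag\xi\rag^{-3}$ and $0<\wh H\le e^{-|\xi|^2/4}\le\Phi$. By
Lemma \ref{lem.gauss} and Taylor's formula at the origin,
\begin{equation}\label{Ehat}
|\wh\CE|\le C_*\al^2W
\end{equation}
for a constant $C_*>0$.

\begin{lemma}\label{lem.Q}
Let $\la=\int_{\S^2}B_0(z)[|z|^3+(1-z^2)^{3/2}]\,d\om$. Then $\la<1$, and
\begin{gather}
2\wh\CQ(1,|\xi|^3)=\la|\xi|^3,\qquad 2\wh\CQ(\Phi,W)\le\la W,\qquad
\wh\CQ(W,W)\le CW,\label{Q1}\\
\wh\CQ(\lag\xi\rag^{-s},\lag\xi\rag^{-s})\le C_s\lag\xi\rag^{-s-1}
\qquad(s\ge2).\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
The bracket in the definition of $\la$ is less than $1$ for $0<|z|<1$, so
$\la<1$. We have $|\xi^-|=|z||\xi|$ and $|\xi^+|=\sqrt{1-z^2}\,|\xi|$. This gives
the identity in \eqref{Q1}. It also gives
$\Phi(\xi^+)\Phi(\xi^-)\le\Phi(\xi)$, and hence the second claim.

The longer of the vectors $\xi^\pm$ has length between $|\xi|/\sqrt2$ and
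$|\xi|$. Thus $W(\xi^+)W(\xi^-)\le8\|W\|_{L^\infty}W(\xi)$, which is the third
claim. The shorter one has length at least $\min\{|z|,1-|z|\}|\xi|$. Since $B_0$
is bounded, the left side of \eqref{Q2} is at most
\[
C_s\lag\xi\rag^{-s}\int_0^1\lag z\xi\rag^{-2}\,dz\le C_s\lag\xi\rag^{-s-1}.
\qedhere
\]
\end{proof}

Finally, the drift and the loss term are inverted by the operator
\begin{equation}\label{J}
\CJ f(v)=\int_0^\infty e^{-t}e^{3\beta t}f(e^{tA}v)\,dt,\qquad
\wh\CJ\varphi(\xi)=\int_0^\infty e^{-t}\varphi(e^{-tA^T}\xi)\,dt .
\end{equation}
It preserves probability densities, and $\wh{\CJ f}=\wh\CJ\wh f$.

\begin{lemma}\label{lem.J}
For $f,g\in L^1$, the equation $g-\na\cdot(Avg)=f$ holds in distributions if and
only if $g=\CJ f$. Moreover, for $s,p\ge0$,
\begin{align}
&\wh\CJ|\xi|^3\le\frac{|\xi|^3}{1-3\al},\qquad
\wh\CJ W\le\frac{W}{1-15\al},\label{J1}\\
&\wh\CJ\lag\xi\rag^{-s}\le C_s\lag\xi\rag^{-s}
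\quad\text{if }(s+1)\beta\le1,\label{J2}\\
&M_p(\CJ f)\le2M_p(f)\quad\text{if }p\al\le1/4.\label{J3}
\end{align}
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty$,
\[
-\pa_t[e^{-t}\phi(e^{-tA}v)]=e^{-t}(1+Av\cdot\na)[\phi(e^{-tA}v)]
=e^{-t}[(1+Av\cdot\na)\phi](e^{-tA}v).
\]
Integrate over $t>0$ and $v\in\R^3$. The first equality, tested against $g$,
gives ``only if''. The second, tested against $f$, gives ``if''.

Since $e^{\pm tA}=e^{\pm\beta t}(I\pm\al t\,e_1\otimes e_2)$, we have
\[
e^{-\beta t}(1+\al t)^{-1}|\xi|\le|e^{-tA^T}\xi|\le e^{\al t}|\xi|,
\]
and the same is true with $A$ in place of $A^T$. Recall that $\beta\le\al\le1$.
Along these flows the functions $|\xi|^3$, $W$, $\lag\xi\rag^{-s}$ and $w_p$
therefore grow at most by the factors $e^{3\al t}$, $e^{15\al t}$,
$(1+t)^se^{s\beta t}$ and $e^{2p\al t}$, respectively. Integrating against
$e^{-t}$ gives the estimates. In \eqref{J2} we use $1-s\beta\ge1/(s+1)$.
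\end{proof}

\section{Large velocity estimate for the gain term}\label{sec.pov}

The following version of Povzner's inequality says that the gain term is small
on moments of high order, up to terms of lower order. The angular averaging in
its proof is that of \cite{B97}.

\begin{proposition}\label{pov}
There is $p_0\ge2$ such that for $p\ge p_0$,
\[
M_p(\CQ(f,g))\le\frac18\big[M_p(f)M_0(g)+M_0(f)M_p(g)\big]+C_pM_{p-1}(f)M_1(g).
\]
\end{proposition}

\begin{proof}
Let $\si$ be the reflection of $u/|u|$ in the plane $\om^\perp$, so that
\[
v'=\tfrac12(v+v_*+|u|\si),\qquad v_*'=\tfrac12(v+v_*-|u|\si).
\]
In polar coordinates about $u$ one sees that the map $\om\mapsto\si$ carries
$|\cos\theta|\,d\om$ to $\frac12d\si$. Let $e$ be a unit vector parallel to
$v+v_*$. Since $|u||v+v_*|\le|v|^2+|v_*|^2$, both $|v'|^2$ and $|v_*'|^2$ are at
most $\frac12(1+|e\cdot\si|)(|v|^2+|v_*|^2)$. With $x=w_1(v_*)$ and $y=w_1(v)$,
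this implies
\[
w_1(v'),\ w_1(v_*')\le\frac{1+|e\cdot\si|}{2}\,(x+y).
\]
Hence, by \eqref{cutoff},
\[
\frac12\int_{\S^2}B_0[w_p(v')+w_p(v_*')]\,d\om
\le C(x+y)^p\int_0^1\Big(\frac{1+z}{2}\Big)^pdz\le\frac1{16}(x+y)^p
\]
for $p\ge p_0$, because the last integral is at most $2/(p+1)$.

If one of $x,y$ is at most $2^{1/p}-1$ times the other, then
$(x+y)^p\le2\max\{x,y\}^p$. Otherwise $x$ and $y$ are comparable. In both cases
\[
(x+y)^p\le2x^p+2y^p+C_px^{p-1}y .
\]
It remains to insert these bounds in \eqref{weak}, applied to $|f|$ and $|g|$.
\end{proof}

\section{Steady problem}\label{sec.steady}

Let $\CT f=\CJ\CQ(f,f)$. By Lemma \ref{lem.J}, a function $f\in L^1$ of mass one
solves $Q(f,f)+\na\cdot(Avf)=0$ if and only if $f=\CT f$. The same lemma gives
$H=\CT H-\CJ\CE$, and therefore
\begin{equation}\label{diff}
\CT f-H=\CJ[\CQ(f+H,f-H)+\CE].
\end{equation}

Fix $\de>0$ with $(1+\de)\la<1$, and set
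$d(f,g)=\sup_{\xi\ne0}|\wh f-\wh g|/|\xi|^3$. We have
$\CT f-\CT g=\CJ\CQ(f+g,f-g)$. Thus \eqref{Q1} and \eqref{J1} give, for small
$\al$,
\begin{equation}\label{contr}
d(\CT f,\CT g)\le q\,d(f,g)\quad\text{if }\|f\|_{L^1},\|g\|_{L^1}\le1+\de,
\qquad q=\frac{(1+\de)\la}{1-3\al}<1 .
\end{equation}
Define probability densities $G_n$ by $G_0=H$ and $G_{n+1}=\CT G_n$.

\begin{lemma}\label{lem.ex}
For small $\al$, the sequence $G_n$ converges weakly to a probability measure $G$
such that
\[
\wh G=\wh\CJ\wh\CQ(\wh G,\wh G),\qquad \wh G\ge0 .
\]
Moreover, $|\wh G_n-\wh H|$ and $|\wh G-\wh H|$ are at most $C\al^2W$.
\end{lemma}

\begin{proof}
Let $K=2C_*/(1-\la)$ and $R_n=G_n-H$. Suppose that $|\wh R_n|\le K\al^2W$, which
is true for $n=0$. By \eqref{diff},
\[
R_{n+1}=\CJ[2\CQ(H,R_n)+\CQ(R_n,R_n)+\CE].
\]
Using $0<\wh H\le\Phi$, \eqref{Ehat}, \eqref{Q1} and \eqref{J1}, we obtain
\[
|\wh R_{n+1}|\le\frac{\la K+CK^2\al^2+C_*}{1-15\al}\,\al^2W\le K\al^2W
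\]
for small $\al$, since $\la K+C_*<K$. So the bound holds for all $n$. Also
$\wh G_n\ge0$ for all $n$, by \eqref{bob} and \eqref{J}.

In particular $d(G_1,G_0)<\infty$, and \eqref{contr} shows that $\wh G_n$
converges locally uniformly. By L\'evy's continuity theorem, the limit is the
Fourier transform of a probability measure $G$, and $G_n\to G$ weakly. The two
inequalities pass to the limit. So does the equation, by dominated convergence.
\end{proof}

Put $R=G-H$. We first estimate its derivatives.

\begin{lemma}\label{lem.reg}
If $n\ge0$ is an integer with $(n+5)\beta\le1$, then $R\in C^n(\R^3)$ and
$\|\na^nR\|_{L^\infty}\le C_n\al^2$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{decay}
|\wh R|\le C_s\al^2\lag\xi\rag^{-s}
\quad\text{for all integers $s\ge3$ with $(s+1)\beta\le1$.}
\end{equation}
The case $s=3$ is contained in Lemma \ref{lem.ex}. If the claim holds for $s-1$,
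then $|\wh G+\wh H|\le|\wh R|+2\wh H\le C_s\lag\xi\rag^{-(s-1)}$. In the identity
\[
\wh R=\wh\CJ\big[\wh\CQ(\wh G+\wh H,\wh R)+\wh\CE\big]
\]
the bracket is then at most $C_s\al^2\lag\xi\rag^{-s}$, by \eqref{Q2} and Lemma
\ref{lem.gauss}. Now \eqref{J2} gives the claim for $s$. To conclude, take
$s=n+4$ and invert the Fourier transform.
\end{proof}

Since $\beta\le1/30$, it follows that $G$ is a $C^1$ probability density with
$G=\CT G$, and that $\|R\|_{L^\infty}\le C\al^2$. We turn to the weights.

\begin{lemma}\label{lem.wt}
If $p\ge p_0$ and $p\al\le1/4$, then $M_p(R)\le C_p\al^2$.
\end{lemma}

\begin{proof}
Proposition \ref{pov} and \eqref{J3} give
\begin{equation}\label{JQ}
M_p(\CJ\CQ(f,g))\le\frac14\big[M_p(f)M_0(g)+M_0(f)M_p(g)\big]+C_pM_{p-1}(f)M_1(g).
\end{equation}
By induction, every $M_p(G_n)$ is finite. Since $\wh G_n-\wh H=O(|\xi|^3)$, the
density $G_n$ has the same second moments as $H$, so $M_1(G_n)=4$. By \eqref{JQ}
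and the inequalities of H\"older and Young,
\[
M_p(G_{n+1})\le\frac12M_p(G_n)+C_pM_p(G_n)^{1-1/p}\le\frac34M_p(G_n)+C_p .
\]
Thus $M_p(G_n)\le C_p$ for all $n$, and $M_p(G)\le C_p$ by weak lower
semicontinuity. In particular $M_p(R)$ is finite.

Next, \eqref{diff} reads $R=\CJ[\CQ(G+H,R)+\CE]$. Apply \eqref{JQ} with $f=G+H$
and $g=R$, noting that $M_0(f)=2$ and $M_p(f)\le C_p$. With \eqref{J3} and Lemma
\ref{lem.gauss}, this yields
\[
M_p(R)\le\frac12M_p(R)+C_pM_1(R)+C_p\al^2 .
\]
For $\rho\ge1$, splitting the integral at $|v|=\rho$ gives
\[
M_1(R)\le C\rho^5\|R\|_{L^\infty}+\rho^{2-2p}M_p(R).
\]
Choose $\rho$, depending on $p$, so that the last term is absorbed. The lemma
follows from $\|R\|_{L^\infty}\le C\al^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $l_0>\max\{3,p_0\}$ large enough for the smallness conditions above. Since
$\al\le1/(8l)$, Lemma \ref{lem.wt} applies with $p=2l$.

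\medskip
\noindent\underline{Step 1. The weighted estimate.}
Let $(2k+8)\beta\le1$ and $n=2k+3$, so that Lemma \ref{lem.reg} applies. For
$r>0$,
\begin{equation}\label{interp}
|\na^kR(v)|\le C_k\Big(r^{-k-3}\int_{|v-y|<r}|R(y)|\,dy
+r^{k+3}\|\na^nR\|_{L^\infty}\Big).
\end{equation}
Indeed, by scaling we may take $r=1$. Let $P$ be the Taylor polynomial of $R$ at
$v$ of degree $n-1$. Norms on polynomials of this degree are equivalent, so
$|\na^kR(v)|=|\na^kP(v)|\le C_k\int_{|v-y|<1}|P|\,dy$. On this ball
$|P-R|\le C_k\|\na^nR\|_{L^\infty}$, which proves \eqref{interp}.

Now choose $r\le1$ by $r^{k+3}=1/w_l(v)$. The integral in \eqref{interp} is at
most $C_lM_{2l}(R)/w_l(v)^2$. Therefore
\[
w_l(v)|\na^kR(v)|\le C_{k,l}\big(M_{2l}(R)+\|\na^nR\|_{L^\infty}\big)
\le C_{k,l}\al^2 .
\]
Together with Lemma \ref{lem.gauss}, this is \eqref{est}. The last sentence of
(ii) follows from $\beta\le1/30$ and $\beta<\al^2/(6b_0)$.

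\medskip
\noindent\underline{Step 2. Existence.}
We know that $G\ge0$, $G\in C^1$ and $G=\CT G$. Since $M_{2l}(G)<\infty$ and
$\wh G-\wh H=O(|\xi|^3)$, the moments of $G$ up to order two are those of $H$.
This gives \eqref{cons} and, by \eqref{Sigma}, the formula for $\beta$ in
\eqref{steady}. The differential equation holds in distributions by Lemma
\ref{lem.J}. By Step 1 we have $G(v')G(v_*')\le C_l(1+|v|^2+|v-u|^2)^{-l}$, so
dominated convergence in $(u,\om)$ shows that $Q(G,G)$ is continuous. Hence the
equation holds at every point, and (i) is proved.

\medskip
\noindent\underline{Step 3. Uniqueness.}
Let $\widetilde G$ be as in (iii), with its own parameter $\widetilde\beta$. Test
its equation with $\chi(v/\rho)\,v\otimes v$, where $\chi\in C_c^\infty$ equals
one near the origin, and let $\rho\to\infty$. Lemma \ref{lem.mom} shows that
$\widetilde\beta=\beta$ and $\int v\otimes v\,\widetilde G=\Sigma$. Consequently
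$\widetilde G=\CT\widetilde G$, and $d(\widetilde G,G)<\infty$ by Taylor's
formula. Then \eqref{contr} forces $\widetilde G=G$.
\end{proof}

\section{Singularity at zero velocity}\label{sec.sing}

A particle avoids collisions for a time $t$ with probability $e^{-t}$. During
that time the third component of its rescaled velocity shrinks by the factor
$e^{-\beta t}$. Such particles accumulate near $v=0$, and the sign of $\wh G$
prevents any cancellation of their effect.

\begin{proof}[Proof of Theorem \ref{sing}]
Let $k$ be even with $(k+3)\beta\ge1$. The function $\psi=\wh\CQ(\wh G,\wh G)$ is
continuous and non-negative, with $\psi(0)=1$ and $\wh G=\wh\CJ\psi$. In
\eqref{J} substitute $\xi=e^{tA^T}\eta$, for which $\xi_3=e^{\beta t}\eta_3$ and
$d\xi=e^{3\beta t}d\eta$. Tonelli's theorem gives
\[
\int_{\R^3}\xi_3^k\,\wh G\,d\xi
=\int_0^\infty e^{((k+3)\beta-1)t}\,dt\int_{\R^3}\eta_3^k\,\psi\,d\eta=+\infty .
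\]
Let $D_hf(v)=h^{-1}[f(v+\frac h2e_3)-f(v-\frac h2e_3)]$. By \eqref{decay}, $\wh G$
is integrable. Fourier inversion and Fatou's lemma then show that
\[
|D_h^kG(0)|=\frac1{(2\pi)^3}\int_{\R^3}
\Big(\frac{2\sin(h\xi_3/2)}{h}\Big)^k\wh G\,d\xi\longrightarrow+\infty
\qquad(h\to0).
\]
If $\pa_{v_3}^kG$ were bounded near the origin, the continuous functions $D_h^kG$
would be bounded on a smaller neighborhood, uniformly for small $h$. This is a
contradiction.

Finally, let $k\ge1/\beta-2$ be any integer. If $\na^kG$ were locally bounded, so
would be $\na^{k-1}G$. One of $k$ and $k-1$ is even and is covered by the first
part, so \eqref{est} cannot hold.
\end{proof}

\begin{remark}\label{rem.stab}
The stability statement \cite[Theorem 1.2]{DL} asserts convergence to $G$ itself
when only the mass and momentum of the data are prescribed. This cannot hold
without a further condition. For a solution of \eqref{usf} with mass one and
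momentum zero, let $N(t)$ be the matrix of second moments of
$e^{3\beta t}F(t,e^{\beta t}v)$. Then $N'$ equals the right side of
\eqref{second}. This linear system has the constant solution $\Sigma$, so it has
a non-zero linear first integral. The value of that integral can be changed by an
arbitrarily small $C_c^\infty$ perturbation of $G$, supported in $\{G>0\}$ and
with zero mass and momentum. For such data $N(t)$ does not tend to $\Sigma$. This
neutral direction is known: the limit in \cite{BNV} is a dilate of $G$, and the
first integral appears explicitly in \cite{CZ}. For spatially inhomogeneous
stability we refer to \cite{DLS,CZ}.
\end{remark}

\end{document}
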